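\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\lD}{\underline{D}^1}
\newcommand{\near}{\mathsf{Near}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\pu}{\mathrm{pu}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

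\title[1-rectifiable measures in Carnot groups]{A short proof of the identification of\\ 1-rectifiable measures in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badger, Li, and Zimmerman proved that the part of a \emph{locally finite Borel measure} on a \emph{Carnot group} that is carried by rectifiable curves is its restriction to the set where the lower 1-density is positive and a Jones function is finite. We give a short proof of the full theorem that quotes neither half of the \emph{Analyst's Traveling Salesman Theorem}. To find curves, we estimate the length of a minimal spanning tree by \emph{inclusion-exclusion}. To bound the Jones function on a curve, we telescope two quantities that are monotone in the scale.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in geometric measure theory is to recognize, from local data, how much of a measure lives on curves of finite length. A Borel measure on a metric space is \emph{1-rectifiable} if it vanishes outside some countable union of rectifiable curves, and it is \emph{purely 1-unrectifiable} if it vanishes on each rectifiable curve. Absolute continuity with respect to $\Haus^1$ is not required. A $\sigma$-finite Borel measure splits in exactly one way as a sum $\mu=\mu_\rect+\mu_\pu$ of measures of these two kinds. Badger and Schul \cite{BS2} described the two summands pointwise in $\RR^n$. Badger, Li, and Zimmerman then did so in all Carnot groups. The purpose of this paper is to give a simpler proof of their theorem.

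\begin{theorem}[{\cite[Theorem 1.1]{BLZ}}]\label{t:main}
Let $G$ be a Carnot group with a Hebisch-Sikora norm, and let $\mu$ be a locally finite Borel measure on $G$. Then $\lD(\mu,\cdot)$ and $J^*(\mu,\cdot)$ are Borel functions, and
\begin{align*}
\mu_\rect&=\mu\res\{x\in G:\lD(\mu,x)>0\text{ and }J^*(\mu,x)<\infty\},\\
\mu_\pu&=\mu\res\{x\in G:\lD(\mu,x)=0\text{ or }J^*(\mu,x)=\infty\}.
\end{align*}
\end{theorem}

The two functions are exactly those of \cite{BLZ}, namely the \emph{lower 1-density} and the \emph{density-normalized Jones function}
\[
\lD(\mu,x)=\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{2r},\qquad
J^*(\mu,x)=\sum_{Q\in\Delta_+}\beta^*(\mu,Q)^{2s}\diam Q\,\frac{\chi_Q(x)}{\mu(Q)}.
\]
Here $s$ is the step of $G$, $\Delta_+$ is the family of dyadic cubes of side at most 1 (see \S\ref{ss:cubes}), and $\beta^*(\mu,Q)$ measures how far the mass near $Q$ is from a horizontal line (see \S\ref{s:beta}). The conventions $0/0=0$ and $1/0=\infty$ affect only a $\mu$-null set.

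The proof in \cite{BLZ} has two substantial ingredients, both descended from the Analyst's Traveling Salesman Theorem of Jones \cite{Jones} and Okikiolu \cite{Ok}. We replace both.

The first is an algorithm \cite[Proposition 3.1]{BLZ} that draws a curve through the limit of a sequence of nearly flat, non-nested point clouds. It builds a graph at each scale, with separate rules for flat, non-flat, and terminal vertices, and it accounts for length by means of bridges, extensions, and phantom length. Parts of its analysis are deferred to \cite[\S\S8--9]{BS2}. Related constructions appear in \cite{BNV} for nested nets and in \cite{Hah} for metric spaces. In \S\ref{s:trees}, we just take a minimal spanning tree of one cloud. To estimate its length, we surround the points of each cloud by balls and define the ``length of their union'' by the inclusion-exclusion formula that is valid for intervals in $\RR$. This formula is local and is Lipschitz in the distances. Hence inequalities for it can be checked on the real line, with no need to order the points or to classify them. From one scale to the next, the length drops by the amount that becomes uncovered, and each long edge of the tree forces such a drop.

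The second ingredient, which is quoted in \cite{BLZ}, is the necessary half of Li's traveling salesman theorem in Carnot groups \cite[Theorem 1.5]{Li}. That result rests on a curvature inequality for Hebisch-Sikora norms and on the methods of \cite{LS,CLZ}. (For an independent proof in the case of intrinsic Lipschitz graphs in Heisenberg groups, see \cite{CFZ}.) In \S\ref{s:necessary}, we prove what is needed in two lemmas. As Okikiolu did, we treat the bending of one arc separately from the presence of other arcs. The usual tools for these two tasks are filtrations and martingales; see e.g.~\cite{DS}. We use instead two infima, one over partitions and one over covers, whose increments across scales telescope.

Some ideas are retained from the earlier proofs. The Euclidean description of stratified distance, and the use of smoothness of the group law to estimate it, come from \cite{Li}. In \S\ref{s:sufficient}, the localization step is that of \cite[Lemma 5.6]{BS2}, as corrected in \cite{BLZ}, and choosing lines before points is the idea of \cite[Lemma 5.2]{BLZ}. The mass off the curve is separated in \S\ref{ss:necproof} as in \cite{BS1}. All of these steps are proved here. From the literature we take only the standard facts listed in \S\ref{s:prelim}, the Arzel\`a-Ascoli theorem, and differentiation of measures on $\RR$. The secondary result of \cite{BLZ}, on doubling measures, is independent of Theorem \ref{t:main} and is not discussed.

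The plan is as follows. We fix notation in \S\ref{s:prelim} and prove the criterion for point clouds in \S\ref{s:trees}. In \S\ref{s:beta}, we define $\beta^*(\mu,Q)$ and record two estimates for horizontal lines. Sufficiency and necessity of the pointwise conditions are shown in \S\ref{s:sufficient} and \S\ref{s:necessary}, and they are combined in \S\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
The constants in $\lesssim$ and $\sim$ depend only on $G$, its metrics, and any subscripts. Balls $B(x,r)$ are closed. A set is \emph{$r$-separated} if distinct points in it are at least $r$ apart. A \emph{rectifiable curve} is the image of a 1-Lipschitz map $\gamma:[0,T]\to G$ with $0<T<\infty$. We write $\Haus^1_r(E)$ for the infimum of $\sum_i\diam E_i$ over countable covers of $E$ by sets of diameter at most $r$. This is nonincreasing in $r$, and $\Haus^1_r(\gamma([0,T]))\leq T$.

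\subsection{Carnot groups}
See \cite{BLU} for background. In exponential coordinates, a Carnot group of step $s$ is $G=\RR^{n_1}\times\dots\times\RR^{n_s}$ with a polynomial group law, identity $0$, and inverse $g^{-1}=-g$. The dilations $\delta_r(g)=(rg_1,r^2g_2,\dots,r^sg_s)$ are automorphisms, and $\pi(g)=g_1$ is a homomorphism onto $(\RR^{n_1},+)$. We identify $\RR^{n_1}$ with the \emph{horizontal} vectors $(g_1,0,\dots,0)$. The letter $e$ always denotes a horizontal unit vector. We have $(te)(t'e)=(t+t')e$, and a \emph{horizontal line} with direction $e$ is a coset $p\cdot\RR e$.

Hebisch and Sikora \cite{HS} showed that $N(g)=\inf\{r>0:|\delta_{1/r}(g)|\leq\eta\}$ is subadditive when $\eta>0$ is small, so that $d(x,y)=N(x^{-1}y)$ is a left-invariant metric. We fix such a metric and rescale the Euclidean norm $|\cdot|$ so that $\eta=1$. Then $|\delta_{1/N(g)}(g)|=1$ for $g\neq0$. Consequently, $N(g)=|g|$ for horizontal $g$, and in general
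\begin{equation}\label{e:norms}
|\pi(g)|\leq N(g),\qquad |g|\leq N(g)\ \text{ if }N(g)\leq1,\qquad N(g)\leq|g|\ \text{ if }N(g)\geq1.
\end{equation}
Because the group law is polynomial,
\begin{equation}\label{e:lip}
|agb-ag'b|\lesssim_K|g-g'|\quad\text{for all }a,b,g,g'\in B(0,K).
\end{equation}

We use four standard facts. Every homogeneous norm on a Carnot group is comparable to $\max_i|g_i|^{1/i}$. Balls are compact, so locally finite measures are finite on bounded sets. An $r$-separated subset of a ball of radius $Kr$ has $\lesssim_K1$ points. Any two points $x,y$ are joined by a path of length $\lesssim d(x,y)$.

\subsection{Dyadic cubes}\label{ss:cubes}
As in \cite{BLZ}, fix a system of cubes from \cite{KRS}. This is a sequence $(\Delta_k)_{k\in\ZZ}$ of countable Borel partitions of $G$, each refining the previous one. Each $Q\in\Delta_k$ has \emph{side} $\side Q=2^{-k}$ and a \emph{center} $x_Q$ such that
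\[
\{x:d(x,x_Q)<\tfrac16\side Q\}\subset Q\subset B(x_Q,\tfrac83\side Q).
\]
Put $\lambda B_Q=B(x_Q,\frac83\lambda\side Q)$ and $\Delta_+=\bigcup_{k\geq0}\Delta_k$. Note that $\diam Q\sim\diam 2B_Q\sim\side Q$, and that a ball of radius $K2^{-k}$ meets $\lesssim_K1$ cubes of $\Delta_k$.

\section{Spanning trees of point clouds}\label{s:trees}

This section contains our substitute for the traveling salesman algorithm. The group structure plays no role in it. Write $r_k=2^{-k}$.

\begin{proposition}[curves through point clouds]\label{p:curve}
Let $E\subset G$ be nonempty with $\diam E\leq10$. Suppose that finite sets $V_0,V_1,\ldots\subset G$ satisfy the following for every $k\geq0$.
\begin{itemize}
\item[(V1)] $V_k$ is $r_k$-separated.
\item[(V2)] Each point of $V_k$ is within $10r_k$ of a point of $E$, and vice versa.
\item[(V3)] For each $v\in V_k\cup V_{k+1}$, there are a 1-Lipschitz function $f_{k,v}:G\to\RR$ and a number $\eps_{k,v}\geq0$ such that
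\[
d(x,y)\leq|f_{k,v}(x)-f_{k,v}(y)|+\eps_{k,v}
\]
for all $x,y$ in $W_{k,v}:=(V_k\cup V_{k+1})\cap B(v,700r_k)$ with $d(x,y)\geq r_{k+1}$.
\end{itemize}
Put $\Sigma_k=\sum_{v\in V_k\cup V_{k+1}}\eps_{k,v}$. If $\Sigma:=\sum_{k\geq0}\Sigma_k<\infty$, then $E$ lies in a rectifiable curve of length $\lesssim1+\Sigma$.
\end{proposition}

In the proof, we treat the clouds $V_k$ as disjoint, so that a point occurring in several clouds has one copy in each. This at most doubles $\Sigma$. By (V1), there is $M\lesssim1$ with $\#W_{k,v}\leq M$ for all $k$ and $v$.

\subsection{Length by inclusion-exclusion}
Give each $x\in V_k$ the radius $\rho(x)=200r_k$. For finite sets $S\neq\emptyset$ and $V$ of cloud points, define
\[
m(S)=\min_{x,y\in S}\big(\rho(x)+\rho(y)-d(x,y)\big)_+,\qquad
\Phi(V)=\sum_{\emptyset\neq S\subset V}(-1)^{\#S-1}m(S),
\]
where $x=y$ is allowed. For points of $\RR$, these are the lengths of the intersection and of the union of the intervals $[x-\rho(x),x+\rho(x)]$. (When the radii are equal, $\Phi$ is an integrated Euler characteristic of Vietoris-Rips complexes, like the Rips magnitude of \cite{GH}.)

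Fix $k$ and $v\in V_k\cup V_{k+1}$. The \emph{shadow} of $x\in W_{k,v}$ is the interval $I_x\subset\RR$ with center $f_{k,v}(x)$ and radius $\rho(x)$. For $U\subset V_k\cup V_{k+1}$, the length that $U$ leaves uncovered at $v$ is
\[
u_k(v,U)=\Big|I_v\setminus\bigcup_{x\in U\cap W_{k,v}}I_x\Big|.
\]

\begin{lemma}\label{l:add}
If $U$ and $V$ are disjoint subsets of $V_k\cup V_{k+1}$, then
\[
\frac1M\sum_{v\in V}u_k(v,U)-2^M\Sigma_k\leq\Phi(U\cup V)-\Phi(U)\leq\sum_{v\in V}u_k(v,U)+2^M\Sigma_k.
\]
\end{lemma}

\begin{proof}
The difference in the middle is a sum over the sets $S$ that meet $V$. Sharing each term equally among the points of $S\cap V$, we get
\begin{equation}\label{e:share}
\Phi(U\cup V)-\Phi(U)=\sum_{v\in V}\ \sum_{S:\,v\in S\subset U\cup V}\frac{(-1)^{\#S-1}}{\#(S\cap V)}\,m(S).
\end{equation}
Fix $v$ and write $f=f_{k,v}$. Only sets $S\subset W_{k,v}$ contribute to the inner sum. For these,
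\[
\Big|\bigcap_{x\in S}I_x\Big|=\min_{x,y\in S}\big(\rho(x)+\rho(y)-|f(x)-f(y)|\big)_+,
\]
and this differs from $m(S)$ by at most $\eps_{k,v}$. Indeed, the terms with $x=y$ agree, and (V3) handles those with $d(x,y)\geq r_{k+1}$. By (V1), any other pair has one point in each cloud. Such a pair affects neither minimum, since its term exceeds $299r_k$, while the diagonal term of its point in $V_{k+1}$ is $200r_k$.

Thus, with an error of at most $2^M\eps_{k,v}$, we may replace $m(S)$ in the inner sum by $\int\prod_{x\in S}\chi_{I_x}(t)\,dt$. If $t\in I_v$ lies in the shadows of $p\geq1$ points of $V$ and $q\geq0$ points of $U$, then the resulting integrand at $t$ is
\[
\sum_{i=0}^{p-1}\binom{p-1}{i}\frac{(-1)^i}{i+1}\cdot\sum_{j=0}^q\binom qj(-1)^j.
\]
The first factor is $\int_0^1(1-y)^{p-1}\,dy=1/p\in[1/M,1]$. The second is $1$ if $q=0$ and is $0$ otherwise. So the integral lies between $u_k(v,U)/M$ and $u_k(v,U)$. Now sum over $v$ in \eqref{e:share}.
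\end{proof}

\subsection{The total uncovered length}
By (V2), each $w\in V_{k+1}$ is within $15r_k$ of a point of $V_k$, whose shadow therefore contains that of $w$. Hence $u_k(w,V_k)=0$. Applying Lemma \ref{l:add} to $V_k$ and $V_{k+1}$ in both orders gives
\[
\Phi(V_{k+1})+\frac1M\sum_{v\in V_k}u_k(v,V_{k+1})-2^M\Sigma_k\leq\Phi(V_k\cup V_{k+1})\leq\Phi(V_k)+2^M\Sigma_k.
\]
With $U=\emptyset$, the lemma gives $\Phi(V_n)\geq(400/M)\,r_n\#V_n-2^M\Sigma_n$. Also $\Phi(V_0)\lesssim1$, because $\#V_0\lesssim1$. Summing over $k<n$, we conclude that
\begin{equation}\label{e:budget}
r_n\#V_n+\sum_{k=0}^{n-1}\sum_{v\in V_k}u_k(v,V_{k+1})\lesssim1+\Sigma\quad\text{for all }n\geq1.
\end{equation}

\subsection{Proof of Proposition \ref{p:curve}}
Fix $n\geq1$ and take a tree with vertex set $V_n$ of least total length, where the length of an edge $xy$ is $d(x,y)$. The edges shorter than $600r_n$ have total length at most $600r_n\#V_n$.

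Any other edge $xy$ has length $\ell\in[300r_k,600r_k)$ for some $0\leq k<n$. Deleting it splits $V_n$ into components $X\ni x$ and $Y\ni y$. By minimality of the tree,
\begin{equation}\label{e:cut}
d(x',y')\geq\ell\quad\text{for all }x'\in X,\ y'\in Y.
\end{equation}
Using (V2), choose $v,v'\in V_k$ within $15r_k$ of $x,y$, respectively, and \emph{charge} the edge to $v$. No other edge yields the same pair $(v,v')$. Indeed, its endpoints would be within $30r_k$ of $x$ and $y$, so by \eqref{e:cut} it would be a second edge from $X$ to $Y$. Since $v'\in W_{k,v}$, at most $M$ edges are charged to $v$. We claim that
\begin{equation}\label{e:charge}
r_k\leq u_k(v,V_{k+1})+\eps_{k,v}.
\end{equation}

To see this, measure lengths in units of $r_k$ and suppose that $\eps_{k,v}\leq1$. After translating and reflecting $\RR$, the function $f=f_{k,v}$ satisfies $f(v)=0$ and $0\leq f(v')\leq\ell+30$. Let $w\in V_{k+1}\cap W_{k,v}$. By (V2), $w$ is within $15$ of a point of $X\cup Y$, so \eqref{e:cut} shows that one of $d(w,v)$ and $d(w,v')$ is at least $\ell-30$. By (V3),
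\[
\max\{|f(w)|,\,|f(w)-f(v')|\}\geq\ell-31.
\]
As $\ell\geq300$, this rules out $61<f(w)<269$. Thus $I_w$, which has radius $100$, misses the subinterval $(161,169)$ of $I_v=[-200,200]$. This proves \eqref{e:charge}.

By \eqref{e:budget} and \eqref{e:charge}, the tree has length $\lesssim1+\Sigma$. Replace its edges by paths of comparable length and walk around it, using each edge twice. This produces a map $[0,1]\to G$ with Lipschitz constant $\lesssim1+\Sigma$ whose image contains $V_n$. By the Arzel\`a-Ascoli theorem, a subsequence of these maps converges uniformly as $n\to\infty$. By (V2), the image of the limit contains $E$. \qed

\section{Stratified \texorpdfstring{$\beta$}{beta} numbers}\label{s:beta}

For $1\leq i\leq s$, let $\pi_i(g)=(g_1,\dots,g_i)$ be the projection onto the step $i$ quotient of $G$, and let $d_i$ be a Hebisch-Sikora metric on that quotient.

\begin{definition}[{\cite[\S4]{BLZ}}]
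For $x\in G$, $r>0$, and a horizontal line $L$, set
\begin{equation}\label{e:tb}
\tb(x,L;r)^{2s}=\inf_{p\in L}\sum_{i=1}^s\Big(\frac{d_i(\pi_i(x),\pi_i(p))}{r}\Big)^{2i}.
\end{equation}
For a ball $B$, let $\beta(\mu,B,L)^{2s}$ be the $\mu$-average of $\tb(\cdot,L;\diam B)^{2s}$ over $B$, or $0$ if $\mu(B)=0$. For $Q\in\Delta_k$, set
\begin{gather*}
\near(Q)=\{R\in\Delta_{k-1}\cup\Delta_k:2B_R\cap588B_Q\neq\emptyset\},\\
\beta^*(\mu,Q)^{2s}=\inf_L\max_{R\in\near(Q)}\beta(\mu,2B_R,L)^{2s}\min\Big\{1,\frac{\mu(2B_R)}{\diam2B_R}\Big\}.
\end{gather*}
\end{definition}

It is easier to compute with the Euclidean quantity
\[
\omega_r(x,L)=\min_{p\in L}|\delta_{1/r}(p^{-1}x)|.
\]
Note that $\omega_r\sim\omega_{r'}$ when $r\sim r'$.

\begin{lemma}[{cf.~\cite[Proposition 1.6]{Li}}]\label{l:compare}
We always have $\omega_r(x,L)^2\lesssim\tb(x,L;r)^{2s}$. If $\omega_r(x,L)\leq K$, then also $\tb(x,L;r)^{2s}\lesssim_K\omega_r(x,L)^2$.
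\end{lemma}

\begin{proof}
With $g=\delta_{1/r}(p^{-1}x)$, the sum in \eqref{e:tb} is comparable to $\sum_{1\leq j\leq i\leq s}|g_j|^{2i/j}$. The terms with $j=i$ add up to $|g|^2$. The others are $\lesssim_K|g|^2$ when $|g|\leq K$.
\end{proof}

For a horizontal line $L$ with direction $e$, put $f_L(x)=\langle\pi(x),e\rangle$. By \eqref{e:norms}, this function is 1-Lipschitz. The next lemma will supply (V3).

\begin{lemma}[{cf.~\cite[Proposition 3.3]{BLZ}}]\label{l:pythagoras}
If $r\leq d(x,y)\leq Kr$, then
\[
d(x,y)-|f_L(x)-f_L(y)|\lesssim_Kr\big(\omega_r(x,L)^2+\omega_r(y,L)^2\big).
\]
\end{lemma}

\begin{proof}
Dilate so that $r=1$. Write $x=pw$ and $y=p'w'$ with $p,p'\in L$, $|w|=\omega_1(x,L)$, and $|w'|=\omega_1(y,L)$. The claim is trivial unless $|w|,|w'|\leq1$. In that case $p^{-1}p'=te$ with $|t|\leq K+2$, and by \eqref{e:lip} the element $g=x^{-1}y=w^{-1}(te)w'$ satisfies $|g-te|\lesssim_K|w|+|w'|$. Put $a=|\langle g,e\rangle|=|f_L(x)-f_L(y)|$. Since $N(g)\geq1$, we obtain from \eqref{e:norms} and the Pythagorean theorem that
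\[
N(g)-a\leq N(g)^2-a^2\leq|g|^2-a^2\leq|g-te|^2.\qedhere
\]
\end{proof}

\section{Rectifiability where the Jones function is finite}\label{s:sufficient}

\begin{theorem}\label{t:suff}
Let $\mu$ be a locally finite Borel measure on $G$. If $A$ is a Borel set with $\mu(A)>0$ on which $\lD(\mu,\cdot)>0$ and $J^*(\mu,\cdot)<\infty$, then $\mu(A\cap\Gamma)>0$ for some rectifiable curve $\Gamma$.
\end{theorem}

\begin{proof}
We select a subset $E$ of $A$ and clouds to which Proposition \ref{p:curve} applies.

\emph{The set.} Passing to a Borel subset of positive measure, we may assume that $A$ lies in one cube $Q_0\in\Delta_0$ and that, for some $c>0$,
\[
J^*(\mu,x)\leq1/c\quad\text{and}\quad\mu(B(x,r_k))\geq cr_k\quad\text{for all }x\in A,\ k\geq0.
\]
Put $\kappa=\mu(A)/(2\mu(Q_0))$. Form $E$ by removing from $A$ all cubes $Q\in\Delta_+$ with $Q\subset Q_0$ and $\mu(A\cap Q)\leq\kappa\mu(Q)$. The maximal such cubes are disjoint, so $\mu(E)\geq\mu(A)-\kappa\mu(Q_0)>0$. Let $\cT$ be the family of cubes in $\Delta_+$ that meet $E$. None of them was removed, and hence
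\begin{equation}\label{e:localize}
\kappa\sum_{Q\in\cT}\beta^*(\mu,Q)^{2s}\diam Q\leq\int_AJ^*(\mu,x)\,d\mu(x)<\infty.
\end{equation}

\emph{Lines and points.} For $Q\in\cT$, choose a line $L_Q$ attaining the infimum in $\beta^*(\mu,Q)^{2s}$ up to an additive error, with the errors summable over $\cT$. If $R\in\cT$, then $2B_R$ contains a ball of radius $\side R$ centered in $A$, so $\mu(2B_R)\gtrsim c\diam2B_R$. Define
\[
h_R(z)=\sum_{Q\in\cT:\,R\in\near(Q)}\omega_{\side Q}(z,L_Q)^2\side Q.
\]
By \eqref{e:localize}, Lemma \ref{l:compare}, and the bound $\#\near(Q)\lesssim1$, the $\mu$-averages of $h_R$ over $2B_R$ have a finite sum over $R\in\cT$. Pick $z_R\in2B_R$ at which $h_R$ is at most its average. Then the numbers
\[
a_Q=\sum_{R\in\cT\cap\near(Q)}\omega_{\side Q}(z_R,L_Q)^2\side Q
\]
satisfy $\sum_{Q\in\cT}a_Q=\sum_{R\in\cT}h_R(z_R)<\infty$.

\emph{The clouds.} Let $V_k$ be a maximal $r_k$-separated subset of $\{z_R:R\in\cT\cap\Delta_k\}$. Since $z_R$ is within $8\side R$ of every point of $R$, both (V1) and (V2) hold. Given $v\in V_k\cup V_{k+1}$, choose $Q\in\cT\cap\Delta_{k+1}$ containing a point of $E\cap B(v,10r_k)$. Then $d(v,x_Q)\leq23r_{k+1}$, so
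\[
B(v,700r_k)\subset B(x_Q,1568r_{k+1})=588B_Q.
\]
Thus every point of $W_{k,v}$ has the form $z_R$ with $R\in\cT\cap\near(Q)$. By Lemma \ref{l:pythagoras} with $r=r_{k+1}$ and $K=2800$, condition (V3) holds with $f_{k,v}=f_{L_Q}$ and $\eps_{k,v}\lesssim a_Q$. Each $Q$ is chosen $\lesssim1$ times, by (V1), so $\Sigma<\infty$. Proposition \ref{p:curve} now gives a rectifiable curve containing $E$.
\end{proof}

\section{The density and the Jones function on a rectifiable curve}\label{s:necessary}

Throughout this section, $\gamma:[0,T]\to G$ is 1-Lipschitz and $\Gamma$ is its image.

\begin{theorem}\label{t:nec}
If $\mu$ is a locally finite Borel measure on $G$, then $\lD(\mu,x)>0$ for $\mu$-a.e.~$x\in\Gamma$, and $\int_\Gamma J^*(\mu,x)\,d\mu(x)<\infty$.
\end{theorem}

Lemmas \ref{l:arcs} and \ref{l:forks} take the place of Li's theorem in the proof. Below, an \emph{interval} is a compact subinterval of $[0,T]$ of positive length, and two intervals \emph{overlap} if their interiors meet. For $t\leq t'$, the \emph{increment} over $[t,t']$ is $\gamma(t)^{-1}\gamma(t')$.

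\subsection{One arc}
For an interval $I$ with $\diam\gamma(I)\leq r$, we measure how far the increments inside $I$ are from a single horizontal ray by
\[
\theta(I,r)=\min_e\ \sup_{t,t'\in I,\ t\leq t'}\ \min_{\lambda\geq0}\big|\delta_{1/r}\big(\gamma(t)^{-1}\gamma(t')\big)-\lambda e\big|.
\]
Let $\Theta(r)$ be the supremum of $\sum_Ir\,\theta(I,r)^2$ over finite families of non-overlapping intervals with $\diam\gamma(I)\leq r$. By \eqref{e:norms}, $\theta(I,r)\leq\diam\gamma(I)/r\leq1$. In particular, $\Theta(r)\leq T$.

\begin{lemma}\label{l:arcs}
$\sum_{k\in\ZZ}\Theta(2^{-k})\lesssim T$.
\end{lemma}

\begin{proof}
For $J=[a,b]$, put $\varphi(J)=\diam\gamma(J)+|\pi(\gamma(b))-\pi(\gamma(a))|$. Each of the two terms is subadditive when adjacent intervals are merged. Let $\Lambda(r)$ be the infimum of $\sum_J\varphi(J)$ over finite partitions of $[0,T]$ into intervals with $\diam\gamma(J)\leq r$. Then $\Lambda$ is nonincreasing and $0\leq\Lambda\leq2T$. We will show that
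\begin{equation}\label{e:recursion}
\Theta(r)\leq C\big(\Lambda(\eps r)-\Lambda(2r)\big)+C\eps\,\Theta(\eps r)\quad\text{for }r>0,\ 0<\eps\leq\tfrac12,
\end{equation}
with $C\lesssim1$ independent of $\eps$. This suffices. Indeed, fix $\eps=2^{-p}$ with $C\eps\leq\frac12$. Then the finite sums $s_n=\sum_{|k|\leq n}\Theta(2^{-k})$ satisfy $s_n\leq2C(p+1)T+\frac12(s_n+pT)$, whence $s_n\lesssim T$.

By scaling, take $r=1$. Let $\xi>0$, and let $\cP$ be a partition attaining $\Lambda(\eps)$ to within $\xi$. Merging neighbors while possible, we may assume that $\diam\gamma(J\cup J')>\eps$ for adjacent $J,J'\in\cP$. Consider a family of intervals as in the definition of $\Theta(1)$. Those that lie inside a single member of $\cP$ satisfy $\theta(I,1)\leq\eps\,\theta(I,\eps)$, so they contribute at most $\eps\,\Theta(\eps)$. Discard them.

For each remaining $I$, let $J_1,\dots,J_m$ be the members of $\cP$ that overlap $I$, in order. Their union $I^*$ has $\diam\gamma(I^*)\leq2$. Put $\theta_j=\theta(J_j,\eps)$ and $\ex(I)=\sum_j\varphi(J_j)-\varphi(I^*)\geq0$. We claim that
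\begin{equation}\label{e:onearc}
\theta(I,1)^2\lesssim\ex(I)+\eps^2\sum_j\theta_j^2.
\end{equation}
Granting this, number the remaining intervals from left to right. No member of $\cP$ overlaps two non-consecutive ones, since it would contain those in between. So we may merge the blocks $I^*$ of all odd-numbered intervals at once, or those of all even-numbered ones, and in either case we get a competitor for $\Lambda(2)$. Hence $\sum_I\ex(I)\leq2(\Lambda(\eps)+\xi-\Lambda(2))$. The last terms in \eqref{e:onearc} add up to at most $2\eps\,\Theta(\eps)$. Letting $\xi\to0$ gives \eqref{e:recursion}.

To prove \eqref{e:onearc}, we may assume that $\ex(I)\leq1$. Then $\sum_j\diam\gamma(J_j)\leq3$, and therefore $(m-1)\eps\leq6$. Let $h_j$ be the image under $\pi$ of the increment over $J_j$, and choose $e$ with $\sum_jh_j=|\sum_jh_j|\,e$. Since $\big|h_j-|h_j|e\big|^2=2|h_j|(|h_j|-\langle h_j,e\rangle)$, the Cauchy-Schwarz inequality gives
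\begin{equation}\label{e:cs}
\Big(\sum_j\big|h_j-|h_j|e\big|\Big)^2\leq2\Big(\sum_j|h_j|\Big)\Big(\sum_j|h_j|-\Big|\sum_jh_j\Big|\Big)\leq6\ex(I).
\end{equation}

Fix $t<t'$ in $I$. The increment over $[t,t']$ is $w_1\cdots w_m$, where $w_j$ is the increment over $J_j\cap[t,t']$, or $0$ if this set is empty. We compare $w_j$ with $\lambda_jh_j$ for a suitable $\lambda_j\in[0,1]$.
\begin{itemize}
\item If $J_j$ does not overlap $[t,t']$, then $w_j=0$, and we take $\lambda_j=0$.
\item If $J_j\subset[t,t']$, take $\lambda_j=1$. Then $|w_j-h_j|\leq\eps^2\theta_j$, because $\delta_\eps$ multiplies each layer after the first by at most $\eps^2$.
\item At most two indices remain. For these, $J_j$ consists of three consecutive, possibly degenerate pieces, with $J_j\cap[t,t']$ in the middle. Their increments are within $\eps\theta_j$ of points $c_1e',c_2e',c_3e'$ on one horizontal ray. Applying $\pi$ and adding gives $|h_j-(c_1+c_2+c_3)e'|\leq3\eps\theta_j$. Choose $\lambda_j$ with $c_2=\lambda_j(c_1+c_2+c_3)$. Then $|w_j-\lambda_jh_j|\leq4\eps\theta_j$.
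\end{itemize}
Now replace the factors $w_j$ by $w_j'=\lambda_j|h_j|e$, one at a time from right to left. All of the products $w_1\cdots w_{j-1}$ and $w'_{j+1}\cdots w'_m$ lie in $B(0,3)$. Thus, by \eqref{e:lip} and \eqref{e:cs},
\[
\Big|w_1\cdots w_m-\Big(\sum_j\lambda_j|h_j|\Big)e\Big|\lesssim\sum_j|w_j-w_j'|\lesssim\ex(I)^{1/2}+\eps^2\sum_j\theta_j+\eps\max_j\theta_j.
\]
Squaring, and using $(\sum_j\theta_j)^2\leq m\sum_j\theta_j^2$ with $m\lesssim1/\eps$, we obtain \eqref{e:onearc}.
\end{proof}

\subsection{Several arcs}
Let $I(t,r)$ be the largest interval containing $t$ that $\gamma$ maps into $B(\gamma(t),r)$. Call $x\in\Gamma$ a \emph{$\sigma$-fork} if there are $t\in\gamma^{-1}(x)$ and $y\in\Gamma\cap B(x,2\sigma)$ with
\[
d\big(y,\gamma(I(t,4\sigma))\big)\geq\sigma.
\]
Let $Y_\sigma$ be a maximal $10\sigma$-separated set of $\sigma$-forks.

\begin{lemma}\label{l:forks}
$\sum_\sigma\sigma\,\#Y_\sigma\lesssim1+T$, where $\sigma$ runs over the numbers $2^j$ with $j\in\ZZ$, $j\leq12$.
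\end{lemma}

\begin{proof}
By Lemma \ref{l:arcs} and telescoping, it is enough to show that
\begin{equation}\label{e:forks}
\sigma\,\#Y_\sigma\lesssim\sigma+\Theta(8\sigma)+\big(\Haus^1_{\sigma/8}(\Gamma)-\Haus^1_{16\sigma}(\Gamma)\big).
\end{equation}
For each $x\in Y_\sigma$, fix $t$ and $y$ as in the definition and write $I=I(t,4\sigma)=[a,b]$. These intervals are pairwise disjoint, so at most two of them contain $0$ or $T$. For the others, $\gamma(a)$ and $\gamma(b)$ are at distance exactly $4\sigma$ from $x$. There are two cases.

\emph{Case 1: $d(\gamma(a),\gamma(b))\leq63\sigma/8$.} After dilation by $1/(8\sigma)$, the increments $g$ over $[a,t]$ and $g'$ over $[t,b]$ satisfy $N(g)=N(g')=\frac12$ and $N(gg')\leq\frac{63}{64}$. No such pair lies on a ray $[0,\infty)e$, for then $g=g'=e/2$ and $N(gg')=1$. The set of all such triples $(g,g',e)$ is compact, so $\theta(I,8\sigma)\gtrsim1$. Hence there are $\lesssim\Theta(8\sigma)/\sigma$ points $x$ in this case.

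\emph{Case 2: $d(\gamma(a),\gamma(b))>63\sigma/8$.} Take any countable cover of $\Gamma$ by sets of diameter at most $\sigma/8$. The sets that meet $\gamma(I)$ have total diameter at least $63\sigma/8$, because their images under $d(\gamma(a),\cdot)$ cover $[0,63\sigma/8]$. Likewise, since $\Gamma$ is connected, the sets that meet $\Gamma\cap B(y,\sigma/2)$ have total diameter at least $\sigma/2$. No set is of both kinds, and all of them lie in $B(x,33\sigma/8)$. Replacing them by this one ball lowers the total diameter by at least $(63+4-66)\sigma/8=\sigma/8$. The balls for different $x$ are disjoint, so all replacements can be made at once. If there are $n$ points in this case, it follows that $\Haus^1_{16\sigma}(\Gamma)+n\sigma/8\leq\Haus^1_{\sigma/8}(\Gamma)$. This proves \eqref{e:forks}.
\end{proof}

\subsection{Proof of Theorem \ref{t:nec}}\label{ss:necproof}
\emph{The density.} The function $\tau(x)=\min\gamma^{-1}(x)$ is Borel on $\Gamma$, since its sublevel sets are compact. Let $\nu$ be the image of $\mu\res\Gamma$ under $\tau$. As $\gamma$ is 1-Lipschitz,
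\[
\mu(B(x,r))\geq\nu([\tau(x)-r,\tau(x)+r])\quad\text{for all }x\in\Gamma.
\]
By the differentiation theorem for Radon measures on $\RR$ \cite[Theorem 2.12]{Mattila}, the ratio $2r/\nu([t-r,t+r])$ has a finite limit as $r\downarrow0$ for $\nu$-a.e.~$t$. Hence $\lD(\mu,x)>0$ for $\mu$-a.e.~$x\in\Gamma$.

\emph{The Jones function.} It suffices to show that $\sum_Q\beta^*(\mu,Q)^{2s}\diam Q<\infty$, where $Q$ runs over the cubes in $\Delta_+$ that meet $\Gamma$. For each such cube, choose $y_Q=\gamma(t_Q)\in Q$ and put
\[
r_Q=2^{12}\side Q,\qquad I_Q=I(t_Q,8r_Q),\qquad b_Q=\max_{y\in\Gamma\cap B(y_Q,r_Q)}d(y,\gamma(I_Q))\leq r_Q.
\]
Let $a=\min I_Q$, let $e$ attain the minimum in $\theta_Q:=\theta(I_Q,16r_Q)$, and let $L=\gamma(a)\cdot\RR e$.

Suppose that $R\in\near(Q)$ and $z\in2B_R$. Then $d(z,y_Q)\leq1592\side Q\leq r_Q/2$, so the points of $\Gamma$ nearest to $z$ lie in $B(y_Q,r_Q)$. Hence $d(z,\gamma(t))\leq d(z,\Gamma)+b_Q\leq2r_Q$ for some $t\in I_Q$. Let $g$ and $w$ be the dilates by $1/(16r_Q)$ of $\gamma(a)^{-1}\gamma(t)$ and $\gamma(t)^{-1}z$. Choose $\lambda\in[0,1]$ with $|g-\lambda e|\leq\theta_Q$. By \eqref{e:lip} and \eqref{e:norms},
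\[
\omega_{16r_Q}(z,L)\leq|(\lambda e)^{-1}gw|\lesssim\theta_Q+|w|\leq\theta_Q+\frac{b_Q+d(z,\Gamma)}{r_Q}\lesssim1.
\]
Apply Lemma \ref{l:compare} at the scale $\diam2B_R\sim r_Q$ and average over $2B_R$. In the definition of $\beta^*$, bound the minimum by $1$ for the terms $\theta_Q$ and $b_Q$, and by $\mu(2B_R)/\diam2B_R$ for the term $d(z,\Gamma)$. The result is
\begin{equation}\label{e:three}
\beta^*(\mu,Q)^{2s}\diam Q\lesssim r_Q\theta_Q^2+\frac{b_Q^2}{r_Q}+\int_{B(y_Q,r_Q)}\Big(\frac{d(z,\Gamma)}{r_Q}\Big)^2d\mu(z).
\end{equation}
We sum the three terms of \eqref{e:three} in turn.

Each $I_Q$ meets $I_{Q'}$ for $\lesssim1$ cubes $Q'$ of the same generation. So each generation splits into $\lesssim1$ classes within which the intervals are disjoint, and Lemma \ref{l:arcs} gives $\sum_Qr_Q\theta_Q^2\lesssim T$.

If $b_Q>0$, let $\sigma$ be the power of 2 with $\sigma\leq b_Q<2\sigma$. Take a point $y$ attaining the maximum $b_Q$, and take $t\in I_Q$ with $d(y,\gamma(t))=b_Q$. Then $d(\gamma(t),y_Q)\leq2r_Q$ and $4\sigma\leq4r_Q$, so $I(t,4\sigma)\subset I_Q$. Thus $\gamma(t)$ is a $\sigma$-fork, and $y_Q$ is within $12r_Q$ of a point of $Y_\sigma$. Each point of $Y_\sigma$ arises in this way from $\lesssim1$ cubes of each generation. With $\sigma$ and $r$ running over powers of 2, Lemma \ref{l:forks} yields
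\[
\sum_Q\frac{b_Q^2}{r_Q}\lesssim\sum_{\sigma\leq2^{12}}\#Y_\sigma\sum_{r\geq\sigma}\frac{\sigma^2}{r}\lesssim1+T.
\]

Finally, a point $z$ lies in $B(y_Q,r_Q)$ for $\lesssim1$ cubes of each generation, and only when $r_Q\geq d(z,\Gamma)$. Summing a geometric series under the integral, we see that the third terms add up to $\lesssim\mu(\{z:d(z,\Gamma)\leq2^{12}\})<\infty$. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

The function $J^*(\mu,\cdot)$ is a countable sum of nonnegative Borel functions. The function $\lD(\mu,\cdot)$ is Borel as well, because $x\mapsto\mu(B(x,r))$ is upper semicontinuous and the lower limit may be taken over rational $r$. Hence
\[
F=\{x\in G:\lD(\mu,x)>0\text{ and }J^*(\mu,x)<\infty\}
\]
is a Borel set. By Theorem \ref{t:nec}, $\mu(\Gamma\setminus F)=0$ for every rectifiable curve $\Gamma$. That is, $\mu\res(G\setminus F)$ is purely 1-unrectifiable.

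Given $Q\in\Delta_0$, choose a countable union $U$ of rectifiable curves that maximizes the finite quantity $\mu(F\cap Q\cap U)$. (Take the union of a maximizing sequence.) Then $(F\cap Q)\setminus U$ meets every rectifiable curve in a null set, so it is null by Theorem \ref{t:suff}. As $\Delta_0$ is countable, $\mu\res F$ is 1-rectifiable.

If $\mu=\mu_\rect+\mu_\pu$ is any decomposition into measures of the two kinds, take a countable union $U'$ of rectifiable curves that carries both $\mu_\rect$ and $\mu\res F$. Then $\mu_\rect=\mu\res U'=\mu\res F$, and so $\mu_\pu=\mu\res(G\setminus F)$. \qed

\end{document}
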